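\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\FP}{\mathbb{FP}^{d-1}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\Min}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
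\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title[Support size of frame-energy minimizers]{Support size and complex discreteness of \texorpdfstring{\(p\)}{p}-frame energy minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the order of growth of the number of atoms of a measure
minimizing the $p$-frame energy on real or complex projective space. Let
$m$ be the real dimension of the space, and put $s=p$ in the real case and
$s=p/2$ in the complex case. If $p$ is large and $s$ is at distance at
least $\e^{-p}$ from the integers, every minimizer has between $C^{-1}p^m$
and $Cp^m$ support points, where $C$ depends only on the dimension. Over
$\C$ this includes all large odd integers. We deduce that, in each
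dimension, the complex case of the discreteness conjecture of Bilyk,
Glazyrin, Matzke, Park, and Vlasiuk holds with at most finitely many
exceptional exponents. The upper bound comes from the winding of Brownian
motion on an algebraic curve through many support points.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $\F$ be $\R$ or $\C$, let $d\ge2$, and represent points of $\FP$ by
unit vectors. The $p$-frame energy of a Borel probability measure $\mu$ on
$\FP$ is
\begin{equation}\label{eq:energy}
 I_p(\mu)=\iint\abs{\ip xy}^p\,d\mu(x)\,d\mu(y),\qquad p>0.
\end{equation}
Two basic questions about its minimizers are whether they consist of
finitely many atoms and, if so, how many.

The invariant measure is a minimizer when $p$ is an even integer. Bilyk,
Glazyrin, Matzke, Park, and Vlasiuk conjectured that for every other
exponent all minimizers are discrete, over both fields
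\cite{BGMPVOptimal,BGMPVDiscreteness}. They proved this where tight
designs exist, extending the case $p<2$ of \cite{EhlerOkoudjou}, and showed
that real minimizing supports have empty interior. The closing remarks of
\cite{BGMPVOptimal} report numerical evidence that, in a fixed dimension,
the number of atoms grows polynomially in $p$. The size of the support is
also posed as a problem in \cite{Bilyk}.

The closest general results are those of Park, for $\F=\R$ and a reduced
fraction $p=a/b$. Some minimizer then has $O(a^{d-1})$ atoms, and all
minimizers are finitely supported if $b\ge d$ \cite{Park}. In the latter
case each has at most $(4\max\{a,b\})^{O(a^{d-1})}$ atoms
\cite[Corollary~1.2]{ParkNash}. These bounds depend on the numerator of
$p$. They are unbounded on every interval and give no information at
irrational exponents.

Write $\Min_p$ for the set of minimizers of \eqref{eq:energy}, and set
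\[
 m=\dim_\R\FP,\qquad
 s=\begin{cases}p,&\F=\R,\\p/2,&\F=\C,\end{cases}
 \qquad \delta(p)=\dist(s,\Z).
\]
Our main result identifies the order of growth.

\begin{theorem}[Support size]\label{thm:size}
There are constants $p_0$ and $C$, depending only on $d$, such that if
$p\ge p_0$ and $\delta(p)\ge\e^{-p}$, then every $\mu\in\Min_p$ satisfies
\[
 C^{-1}p^m\le\#\supp\mu\le Cp^m.
\]
The lower bound holds for all $p\ge p_0$.
\end{theorem}

Thus a minimizer has about $p^{d-1}$ atoms over $\R$ and about $p^{2d-2}$
over $\C$. This is the order of the Fisher bound for designs of strength
$\lceil p/2\rceil$. The exponents left out lie in exponentially short
intervals around the integers, and over $\C$ only around the even integers,
where the upper bound is false. For $\F=\C$ we obtain the following form of
the conjecture.

\begin{theorem}[Complex discreteness]\label{thm:complex}
For each $d\ge2$ there is a finite set $\mathcal X_d$ of rational numbers
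such that, whenever $p\notin2\N\cup\mathcal X_d$, every minimizer of $I_p$
on $\CP^{d-1}$ has finite support.
\end{theorem}

The upper bound uses only two properties of a minimizing support. The
kernel is positive semidefinite on it, and it has no large holes. Distance
on $\FP$ is measured by the angle between lines.

\begin{theorem}[Positive semidefinite nets]\label{thm:nets}
There are $p_0$ and $C$, depending only on $d$, with the following
property. Let $p\ge p_0$ and $\delta(p)\ge\e^{-p}$. If every point of
$\FP$ lies within distance $p^{-1/3}$ of a point of $S\subseteq\FP$, and
$\abs{\ip xy}^p$ is positive semidefinite on $S$, then $\#S\le Cp^m$.
\end{theorem}

Here is the mechanism. For $z\in S$, positivity forces the function
$\abs{\ip xz}^p$, whose complexification is branched, to agree on $S$ with
a single-valued holomorphic function. If a small ball contains $N$ points
of $S$, some complex algebraic curve passes through about $N^{1/m}$ of them
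per sheet. We start Brownian motion on the curve at these points. Paths
that end on a wrong branch carry mass only $O(p)$ per sheet. Reflecting
pieces of a path changes its winding numbers, so few of its reflections can
be on the right branch for many $z$ at once. Iteration over scales gives
$N^{1/m}=O(p)$. The use of Brownian winding in function theory goes back to
Davis \cite{Davis}, and the curve is supplied by the usual upper bound for
Seshadri constants \cite{Lazarsfeld}.

Near the integers we use a separate, qualitative argument, given in
Section~\ref{sec:continuation}. It builds on Calabi's continuation
principle \cite{Calabi} and on the Wronskian obstruction that Park applied
to Nash curves \cite{Park,ParkNash}.

These results do not settle the whole conjecture. We do not show that
$\mathcal X_d$ is empty, and we do not treat quaternionic spaces. Odd
integers over $\R$ remain open, since the kernel has no branching there.
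When $0<\delta(p)<\e^{-p}$ and $p$ is large, we obtain finiteness but no
estimate.

Unless stated otherwise, $C$ and implied constants depend only on $d$.
Powers of complex numbers are principal values, $\ip xy$ is linear in $x$,
and $u\cdot v=\sum_iu_iv_i$ is bilinear.

\section{Variational structure and the lower bound}
\label{sec:variational}

\subsection{Positivity and density}

Let $F_\mu(x)=\int\abs{\ip xy}^p\,d\mu(y)$. The first lemma is known
\cite{BGMPVDiscreteness}, \cite[Lemma~2.1]{Park}. It is our only use of
minimality, so Theorems~\ref{thm:size} and~\ref{thm:complex} also hold for
local minimizers in the total variation norm.

\begin{lemma}[Support positivity]\label{lem:psd}
If $\mu\in\Min_p$, then $F_\mu\ge I_p(\mu)$ everywhere, and
$\abs{\ip xy}^p$ is positive semidefinite on $\supp\mu$.
\end{lemma}

\begin{proof}
Moving mass toward a point mass gives the inequality, and integration shows
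that it is an equality on the support. For bounded real $f$, the measure
$(f-\int f\,d\mu)\mu$ is therefore a two-sided variation with no linear
term. Its energy $I_p(f\mu)-I_p(\mu)(\int f\,d\mu)^2$ must be nonnegative,
so $I_p(f\mu)\ge0$. Every finitely supported signed measure on $\supp\mu$
is a weak limit of measures $f\mu$ of bounded variation norm.
\end{proof}

\begin{lemma}[No large holes]\label{lem:dense}
If $p$ is large and $\mu\in\Min_p$, every point of $\FP$ is within
distance $p^{-1/3}$ of $\supp\mu$.
\end{lemma}

\begin{proof}
Partition $\FP$ into $O(p^{m/2})$ sets of diameter at most $p^{-1/2}$. The
kernel is at least $1/2$ within each set, so Cauchy--Schwarz gives
$I_p(\mu)\ge C^{-1}p^{-m/2}$. At a point farther than $p^{-1/3}$ from the
support, $F_\mu\le\cos^p(p^{-1/3})\le\exp(-p^{1/3}/2)$. For large $p$ this
contradicts Lemma~\ref{lem:psd}.
\end{proof}

\subsection{An approximate Fisher bound}

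We adapt the dimension argument for designs \cite{DGS}. Let $\sigma$ be
the invariant probability measure and $V_0,V_1,\ldots$ the eigenspaces of
the Laplacian on $\FP$. Put $\Pi_l=V_0\oplus\cdots\oplus V_l$. This is the
space of polynomials of degree at most $l$ in the entries of $xx^*$, and
$\dim V_j\asymp(1+j)^{m-1}$.

\begin{proposition}\label{prop:lower}
If $p$ is large and $\mu\in\Min_p$, then $\#\supp\mu\ge\dim\Pi_l$, where
$l=\lfloor(\lceil p/2\rceil-2m-1)/2\rfloor$.
\end{proposition}

\begin{proof}
Put $q=p/2$, $k=\lceil q\rceil$, and $A=2m+1$. The kernel acts on $V_j$ by
a scalar $\lambda_j$. The Funk--Hecke and Rodrigues formulas give
\[
 \lambda_{j+1}=\frac{q-j}{q+j+(d/2)\dim_\R\F}\,\lambda_j.
\]
Hence $\lambda_0>\cdots>\lambda_k>0$ and
$\lambda_k\le A!\,q^{-A}\lambda_{k-A}$. For $j\ge k$ the factor has modulus
at most $(j-q)/(j+q)\le\e^{-2q/j}\le(1+1/j)^{-2q}$. Thus
$\abs{\lambda_j}\le\lambda_k(k/j)^{2q}$, and
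$\sum_{j>k}\abs{\lambda_j}\dim V_j\le C\lambda_kk^m$.

Let $b_j$ be the squared norm of $f\mapsto\int f\,d\mu$ on
$V_j\subset L^2(\sigma)$. Then $b_0=1$, $b_j\le\dim V_j$, and
$\sum_j\lambda_jb_j=I_p(\mu)\le\int F_\mu\,d\sigma=\lambda_0$. It follows
that
\[
 \sum_{j=1}^{k-A}b_j\le\frac{C\lambda_kk^m}{\lambda_{k-A}}\le Ck^{-m-1}.
\]
If $f\in\Pi_l$ is real and $\norm f_2=1$, then $f^2\in\Pi_{k-A}$ and
$\norm{f^2}_2\le\norm f_\infty\le(\dim\Pi_l)^{1/2}\le Ck^{m/2}$.
Therefore $\abs{\int f^2\,d\mu-1}\le Ck^{-1/2}<1$. No nonzero member of
$\Pi_l$ vanishes on $\supp\mu$.
\end{proof}

\subsection{Holomorphic interpolation}

To the line through $(1,u)$, with $u\in\F^{d-1}$, assign the coordinate
$\zeta\in\C^m$ given by $\zeta=u$ if $\F=\R$ and by $\zeta=(u,\bar u)$ if
$\F=\C$. In the second case a general point of $\C^m$ is written $(u,v)$.
Set
\[
 R=\frac1{12\sqrt m},\qquad \B=\{\zeta\in\C^m:\abs\zeta<4R\}.
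\]

\begin{lemma}\label{lem:interpolation}
Let $p\ge m$, let $\abs{\ip xy}^p$ be positive semidefinite on $S$, and
let $Y\subset\B$ be a finite set of coordinates of points of $S$. For each
unit vector $z$ representing a point of $S$ there is a holomorphic function
$g_z$ on $\B$ such that $\abs{g_z}\le2^p$ and
$g_z=\abs{\ip{(1,u)}z}^p$ on $Y$.
\end{lemma}

\begin{proof}
On $Y\times Y$, the kernel $\abs{1+\ip u{u'}}^p$ equals
\[
 k(\zeta,\zeta')=(1+u\cdot u')^p\quad\text{or}\quad
 k(\zeta,\zeta')=(1+u\cdot v')^{p/2}(1+v\cdot u')^{p/2},
\]
according to the field. This function is holomorphic and bounded by
$(3/2)^p$ when all coordinates have modulus at most $8R$. By Parseval's
identity, its matrix of Taylor coefficients in the monomials
$(\zeta/8R)^J$ has Hilbert--Schmidt norm at most $(3/2)^p$.

Put $\Psi(\zeta)=((\zeta/8R)^J)_J\in\ell^2$. On $Y$, complex conjugation
acts on the entries of $\Psi$ by a fixed permutation. For complex weights
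$w_\zeta$, Cauchy--Schwarz for the positive semidefinite kernel therefore
gives
\[
 \Bigl|\sum_{\zeta\in Y}w_\zeta\abs{\ip{(1,u)}z}^p\Bigr|^2
 \le\sum_{\zeta,\zeta'\in Y}w_\zeta\overline{w_{\zeta'}}\,k(\zeta,\zeta')
 \le(3/2)^p\Bigl\|\sum_{\zeta\in Y}w_\zeta\Psi(\zeta)\Bigr\|^2.
\]
Hence a linear functional on $\ell^2$ of norm at most $(3/2)^{p/2}$ takes
the required values on $\Psi(Y)$. Let $g_z$ be its composition with $\Psi$.
The bound follows from $\norm\Psi\le(4/3)^{m/2}$ on $\B$.
\end{proof}

\section{Brownian winding on an algebraic curve}
\label{sec:winding}

\subsection{A curve through many points}

\begin{lemma}[Seshadri bound]\label{lem:curve}
For every nonempty finite $Y\subset\C^m$ there is an irreducible algebraic
curve $\Gamma\subseteq\C^m$ with
$\sum_{x\in Y}\mult_x\Gamma\ge\frac12(\#Y)^{1/m}\deg\Gamma$.
\end{lemma}

\begin{proof}
For $m=1$ take $\Gamma=\C$. Otherwise blow up $\CP^m$ at $Y$. Let $H$ be
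the hyperplane class and $E_x$ the exceptional divisors. The class
$H-2(\#Y)^{-1/m}\sum_xE_x$ has top self-intersection $1-2^m<0$. By
Kleiman's theorem \cite[Theorem~1.4.9]{Lazarsfeld}, a real divisor class
that is nonnegative on all curves has nonnegative top self-intersection.
Our class is thus negative on some irreducible curve. It is positive on
curves inside the $E_x$, so this curve is the strict transform of a curve
$\Gamma$ as required.
\end{proof}

For the rest of this section fix a finite set $Y\subset\C^m$ and an
irreducible curve $\Gamma$ of degree $\Delta$ that meets it. Let $\Sigma$
be the normalization of the projective closure of $\Gamma$. It is a compact
Riemann surface on which $\zeta$ is meromorphic, and we regard functions of
$\zeta$ as functions on $\Sigma$. Give each $y\in\zeta^{-1}(Y)$ the weight
\[
 \nu_y=\min_i\ord_y(\zeta_i-\zeta_i(y)),\qquad\text{so that}\qquad
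 \abs\nu:=\sum_y\nu_y=\sum_{x\in Y}\mult_x\Gamma.
\]
A holomorphic germ on $\C^m$ that vanishes at $\zeta(y)$ vanishes at $y$ to
order at least $\nu_y$.

Let $X$ be Brownian motion on $\Sigma$ with initial law $\nu/\abs\nu$. Up
to a time change it does not depend on the conformal metric. It is
recurrent, and almost surely avoids any given point at positive times.

\subsection{The winding estimate}

Let $\Omega$ be an open subset of the unit ball of $\C^m$ containing $Y$.
Let $\alpha$ be a linear form of norm one that is nonconstant on $\Gamma$,
and put $\beta=\alpha(X)$. Fix $B\ge2$ and set $\kappa=p^{-1/4}$. Call a
complex number $c$ with $\abs c\le2$ a \emph{puncture} if there are an
affine function $\ell_c$ and a holomorphic function $G_c$ on $\Omega$ with
\begin{equation}\label{eq:puncture}
\begin{gathered}
 \abs{\ell_c-(c-\alpha)}\le\kappa/2
 \quad\text{and}\quad\abs{G_c}\le\e^{Bp}\quad\text{on }\Omega,\\
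 G_c=\ell_c^{\,s}\quad\text{on }Y\cap\{\re(c-\alpha)>\kappa\}.
\end{gathered}
\end{equation}
We fix one such pair for each puncture.

\begin{proposition}[Winding estimate]\label{prop:winding}
Given $\varepsilon,\eta\in(0,1)$, there are $p_1$ and $C_1$, depending
only on $\varepsilon,\eta,B,m$, with the following property. Suppose that
$p\ge p_1$, $\delta(p)\ge\e^{-p}$, and $\#Y\le p^{m+1}$, and that one of
these conditions holds:
\begin{enumerate}
\item[(R)] $\alpha(Y)\subset\R$, and every $c\in[-2,2]$ is a puncture.
In this case put $T=0$.
\item[(C)] For some real $h$, we have $\re\alpha<h$ on $Y$, and every $c$
with $\re c>h$ and $\abs c\le2$ is a puncture. In this case let $T$ be
the first time at which $\re\beta=h$.
\end{enumerate}
If $T'$ is the first time after $T$ at which $\abs{\beta-\beta(T)}=\eta$,
then
\[
 \PP\bigl(\zeta(X_t)\in\Omega\text{ for all }t\le T'\bigr)
 \le\varepsilon+C_1\frac{p\Delta}{\abs\nu}.
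\]
\end{proposition}

The proof occupies the rest of the section. Choose the clock that makes
$\beta$ a standard planar Brownian motion. Away from finitely many values,
$\alpha:\Sigma\to\CP^1$ is a covering of degree at most $\Delta$, and $X$
evolves by lifting $\beta$. Let $dA$ be the pullback of planar area.

We use the following form of Lindel\"of's principle. Let $\cR$ be a
covering space of an open subset of $\zeta^{-1}(\Omega)$, and choose lifts
$\tilde y$ of some of the points $y\in\zeta^{-1}(Y)$. Suppose that $f$ is
holomorphic on $\cR$, that $\abs f\le1$, and that
$\ord_{\tilde y}f\ge\nu_y$ for each of them. Lift the paths that start at
these points, and kill them when they leave the open set. With respect to
$dA$, their occupation measure under $\abs\nu\,\PP$ has density
\begin{equation}\label{eq:lindelof}
 \frac1\pi\sum_y\nu_y\,g_{\cR}(\tilde y,\cdot)
 \le\frac1\pi\log\frac1{\abs f},
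\end{equation}
where $g_\cR$ is the Green function. The inequality holds because
$\log(1/\abs f)$ is a nonnegative superharmonic function with logarithmic
poles of at least these weights.

We also use three elementary facts about planar Brownian motion; see
\cite[Chapter~2]{Lawler}. Started within distance $a$ of a line, it travels
distance $b$ before meeting the line with probability $O(a/b)$. Started
within distance $a$ of the tip of a ray, it travels distance $b$ before
meeting the ray with probability $O(\sqrt{a/b})$. Started at radius
$r\in(a,b)$, it reaches radius $a$ before radius $b$ with probability
$\log(b/r)/\log(b/a)$.

\subsection{Stages and reflections}

Fix an integer $L_1\ge16$ with $2/L_1<\eta$, to be enlarged in
Lemma~\ref{lem:regular}, and put $L_{k+1}=L_k^8$. Let $N=p^{m+1}$, and let
$n$ be the first index with $L_n\ge8\log_2N$. For large $p$ we have
$L_n\le(\log p)^9$. Set
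\[
 \rho_k=L_k^{-7},\quad r_k=L_k^{-2}\quad(k\le n),\qquad r_{n+1}=N^{-1}.
\]
Let $\theta_k$ be uniform on $[r_k^2,2r_k^2]$, with these variables
independent of each other and of $X$. Define $T_{n+2}=T$ and
$T_k=T_{k+1}+\theta_k$. \emph{Stage $k$} is the interval $[T_{k+1},T_k]$.
The shortest stage comes first, and stage $1$ comes last.

Stage $n+1$ is \emph{regular} if $\beta$ stays within $N^{-1/2}$ of
$\beta(T)$ during it and ends at distance at least $N^{-2}$ from
$\alpha(Y)$.

Now let $k\le n$. Drop the index from $L,\rho,r,\theta$, and write
$\omega(t)=\beta(T_{k+1}+t)$. Let $H$ be the horizontal line of the lattice
$\rho\Z[\ii]$ nearest to $\omega(0)$. Put $\tau_{-1}=0$. For
$j=0,\ldots,L$, let $c_j$ be the leftmost lattice point of $H$ with
$\re c_j\ge\re\omega(\tau_{j-1})+\rho$, and let $\tau_j$ be the first time
after $\tau_{j-1}$ at which $\omega$ meets the ray $c_j+[0,\infty)$. Then
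\[
 \rho\le\abs{c_j-\omega(\tau_{j-1})}\le3\rho,
\]
and $\omega(\tau_j)$ is the rightmost point of $H$ visited up to time
$\tau_j$.

An index $j\in\{1,\ldots,L\}$ is \emph{free} if $\abs{\omega-c_j}>\kappa$
on $[0,\theta]$. For a free index, let $w_j(\omega)$ be the value at time
$\theta$ of the continuous logarithm of $c_j-\omega$ that is principal at
time $0$. Stage $k$ is \emph{regular} if:
\begin{enumerate}
\item[(a)] $\tau_L\le r^2$, and at least $L/2$ indices are free;
\item[(b)] $\abs{\omega-\omega(0)}\le1/L$ on $[0,\theta]$,
$\dist(\omega(\theta),H)\ge\rho$, and $\abs{\im w_j(\omega)}\le L^8$ for
each free $j$.
\end{enumerate}

For $1\le j\le L$, the piece $\omega|_{[\tau_{j-1},\tau_j]}$ begins and
ends on $H$, so it can be reflected in $H$. These reflections generate an
action of $(\Z/2)^L$, which preserves Wiener measure by the strong Markov
property. They fix all $c_j$ and $\tau_j$. On paths satisfying (a), they
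also preserve (a), the set of free indices, and the endpoints $\omega(0)$
and $\omega(\theta)$.

\begin{lemma}\label{lem:regular}
If $L_1$ is large in terms of $\varepsilon$, and $p$ is then large, all
stages are regular with probability at least $1-\varepsilon$.
\end{lemma}

\begin{proof}
By Doob's inequality and the bound on the Gaussian density, stage $n+1$
fails with probability $O(1/N)$. Consider a stage $k\le n$.

After $\tau_{j-1}$, the path leaves the disk of radius $L^4\rho$ about
$c_j$ in expected time at most $L^8\rho^2$. It does so before $\tau_j$ with
probability $O(L^{-2})$, by the ray estimate. Since $\rho^2/r^2=L^{-10}$,
summing over $j$ gives $\PP(\tau_L>r^2)=O(1/L)$. The first two conditions
in (b) fail with probabilities $O(r^2L^2)$ and $O(\rho/r)$, both $O(1/L)$.

Exclude these events. Each $c_j$ is then one of the $O(L^6)$ lattice points
$c\in H$ with $\re c\ge\re\omega(0)+\rho$ and $\abs{c-\omega(0)}\le1/L$.
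For such a fixed $c$, the process $\log(c-\omega)$ is a time-changed planar
Brownian motion, and its real part increases by at most $\log(2L^6)$ during
the stage. By the line estimate, its imaginary part reaches $\pm L^8$ with
probability $O(L^{-8}\log L)$. Hence the last condition in (b) fails with
probability $O(1/L)$.

It remains to count free indices. Suppose that $\omega$ first comes within
$\kappa$ of $c_j$ before $\tau_{j-1}$. It must then leave the disk of
radius $\rho/2$ about $c_j$ without touching $H$, because
$\omega(\tau_{j-1})$ is the rightmost visit to $H$ so far. This happens at
one of the $O(L^6)$ candidate points with probability $O(L^6\kappa/\rho)$.
After $\tau_{j-1}$, the path comes within $\kappa$ of $c_j$ before reaching
distance $3/L$ from it with probability at most
\[
 \frac{\log(3L^6)}{\log(3/(L\kappa))}=O\Bigl(\frac{\log L}{\log p}\Bigr).
\]
By Markov's inequality, this occurs for more than half of the indices with
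probability of the same order. The total failure probability is therefore
\[
 O(1/N)+\sum_{k\le n}O\Bigl(\frac1{L_k}+L_k^{13}\kappa
       +\frac{\log L_k}{\log p}\Bigr)
 =O\Bigl(\frac1{L_1}+\frac{\log\log p}{\log p}\Bigr).\qedhere
\]
\end{proof}

\subsection{The density recursion}

Let $\cG_k$ be the event that stages $n+1,n,\ldots,k$ are regular and that
$\zeta(X)$ stays in $\Omega$ up to time $T_k$. Let $M_k$ be the essential
supremum of the density of
$\abs\nu\,\PP(\cG_k,\ X_{T_k}\in\cdot\,)$ with respect to $dA$.

The variable $\theta_k$ is independent of $(X,T_{k+1})$ and has density at
most $r_k^{-2}$. Consequently, for a lifted and killed path as in
\eqref{eq:lindelof}, the position at time $T_k$ has density at most
\begin{equation}\label{eq:density}
 r_k^{-2}\log(1/\abs f)
\end{equation}
under $\abs\nu\,\PP$. Apply this with $k=n+1$, $\cR=\zeta^{-1}(\Omega)$, and
$f=\prod_{x\in Y}\frac12(\alpha-\alpha(x))$. It gives
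\begin{equation}\label{eq:base}
 M_{n+1}\le N^3\log(2N^2)\le N^4.
\end{equation}

\begin{lemma}[One stage]\label{lem:recursion}
For large $p$ and $k\le n$,
\[
 M_k\le2^{-L_k/2}M_{k+1}+C_BL_k^{25}\,p,
\]
where $C_B$ depends only on $B$.
\end{lemma}

\begin{proof}
Work on $\cG_k$ and put $\xi=X_{T_k}$. Between $T$ and $T_{k+1}$, the path
$\beta$ stays within $N^{-1/2}+2L^{-8}\le\rho/4$ of $\beta(T)$. In case (R)
this gives $H=\R$, and in case (C) it gives $\re c_j>h$. Also
$\abs{c_j}\le\abs{\omega(0)}+1/L\le2$. Thus every $c_j$ is a puncture. In
both cases $\re\beta\le\re\beta(T)$ on $[0,T]$, so
\begin{equation}\label{eq:fresh}
 \re(c_j-\beta)\ge\rho/2>\kappa\quad\text{on }[0,T_{k+1}].
\end{equation}

Let $j$ be free. By \eqref{eq:puncture} and \eqref{eq:fresh}, the ratio
$\ell_{c_j}/(c_j-\alpha)$ stays within $1/2$ of $1$ along $X$ up to time
$T_k$. The continuation along $X$ of the principal logarithm of
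$\ell_{c_j}(X_0)$ therefore ends at
\begin{equation}\label{eq:logarithm}
 W_j(\xi,\omega)=w_j(\omega)+\Log\frac{\ell_{c_j}(\xi)}{c_j-\alpha(\xi)}.
\end{equation}
This depends only on the endpoint and on the planar path in stage $k$.

Say that a logarithm $w$ of $\ell_c(\xi)$ \emph{matches} if
\[
 \abs{G_c(\xi)-\e^{sw}}<\delta(p)\abs{\ell_c(\xi)}^s.
\]
Since $\abs{\e^{2\pi\ii s}-1}\ge4\delta(p)$, the logarithms $w$ and
$w+2\pi\ii$ cannot both match. We split $\cG_k$ into two parts.

\emph{Paths for which $W_j$ fails to match at some free index.}
For a puncture $c$, consider the covering and the function
\[
 \cR_c=\{(\xi,w):\zeta(\xi)\in\Omega,\ \e^w=\ell_c(\xi)\},\qquad
 f=\frac{G_c-\e^{sw}}{2\e^{Bp}}.
\]
Since $\abs{\ell_c}\le4$, we have $\abs f\le1$. Lift each starting point
$y$ with $\re(c-\alpha(y))>\kappa$ by the principal logarithm. Near this
lift, $f$ is the pullback of a germ on $\C^m$ that vanishes at $\zeta(y)$.
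Thus \eqref{eq:density} applies.

A path of the present kind lifts to some $\cR_c$ and ends at a nonmatching
point $(\xi,w)$. By (b), $c$ is a lattice point with
$\rho\le\abs{c-\alpha(\xi)}\le2/L$, and $\abs{\im w}\le L^8+1$. For a given
$\xi$ there are $O(L^{12}\cdot L^8)$ such pairs $(c,w)$. At each of them,
\[
 \abs f\ge\frac{\e^{-p}(\rho/2)^p}{2\e^{Bp}},
\]
so \eqref{eq:density} is at most a constant times $L^4Bp\log L$. These
paths contribute at most $C_BL^{25}p$ to the density.

\emph{Paths for which $W_j$ matches at every free index.}
For $\xi\in\zeta^{-1}(\Omega)$, let $\cE(\xi)$ be the set of planar paths
$\omega|_{[0,\theta]}$ that end at $\alpha(\xi)$, satisfy (a), and have the
property that $c_j$ is a puncture and $W_j(\xi,\omega)$ matches for each
free $j$.

We claim that $\cE(\xi)$ contains at most a fraction $2^{-L/2}$ of the
$2^L$ reflections of any path. Suppose two of its members differ by the
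reflections in a nonempty set of free indices, and let $j$ be the largest
of these. Compare the changes in $\arg(c_j-\omega)$ along the two paths.
Each earlier reflected piece avoids the ray $c_j+[0,\infty)$, and begins
and ends on $H$ to the left of $c_j$. It contributes zero to both paths.
Piece $j$ begins on $H$ to the left of $c_j$ and ends at its first visit to
the ray. It contributes $\pi$ to one path and $-\pi$ to the other. The
paths agree elsewhere. By \eqref{eq:logarithm}, their values of $W_j$
differ by $2\pi\ii$, so they cannot both match. This proves the claim,
since at least $L/2$ indices are free.

Let $\mathsf P_z$ be the law of a Brownian path of duration $\theta$
starting at $z$, and let $\mathsf P^z$ be its time reversal, which ends at
$z$. With $dz$ denoting area, $\int\mathsf P_z\,dz=\int\mathsf P^z\,dz$.
The reflections preserve this measure on (a) and fix the terminal point.
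Hence they preserve $\mathsf P^z$ on (a) for almost every $z$, and the claim
gives $\mathsf P^{\alpha(\xi)}(\cE(\xi))\le2^{-L/2}$ for almost every
$\xi$.

Lifting a fixed planar path is almost surely a bijection $\xi'\mapsto\xi$
between the fibers of $\alpha$ over its endpoints. It therefore carries
$dA(\xi')\,\mathsf P_{\alpha(\xi')}(d\omega)$ to
$dA(\xi)\,\mathsf P^{\alpha(\xi)}(d\omega)$. By the Markov property at
$T_{k+1}$, the density of the present paths at $\xi$ is at most
$M_{k+1}\mathsf P^{\alpha(\xi)}(\cE(\xi))\le2^{-L/2}M_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:winding}]
Fix $L_1$ as in Lemma~\ref{lem:regular}. Iterating
Lemma~\ref{lem:recursion} from \eqref{eq:base}, and recalling that
$L_{k+1}^{25}=L_k^{200}$, gives
\[
 M_1\le C_B\,p\Bigl(L_1^{25}+\sum_{k\ge1}2^{-L_k/2}L_k^{200}\Bigr)
        +2^{-L_n/2}N^4.
\]
The series converges, and the last term is at most $1$. Thus
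$\pi M_1\le C_1p$ for a suitable $C_1$. As $\abs\alpha<1$ on $\Omega$, the
area of $\zeta^{-1}(\Omega)$ is at most $\pi\Delta$, so
$\PP(\cG_1)\le C_1p\Delta/\abs\nu$. If all stages are regular, $\beta$
stays within $2/L_1<\eta$ of $\beta(T)$ on $[T,T_1]$, and hence $T_1<T'$.
Outside an event of probability $\varepsilon$, the event in the proposition
is therefore contained in $\cG_1$.
\end{proof}

\section{The upper bound}
\label{sec:upper}

Let $S$ satisfy the hypotheses of Theorem~\ref{thm:nets}. A number of
isometric copies of the coordinate ball $\{\abs\zeta<R/2\}$ depending only
on $d$ covers $\FP$. Fix one, and let $Y$ be the set of coordinates of any
nonempty collection of at most $p^{m+1}$ points of $S$ in it. It suffices
to prove $\#Y\le Cp^m$: for large $p$ this is less than
$\lfloor p^{m+1}\rfloor$, so the whole ball obeys the same bound. Take
$\Gamma$ from Lemma~\ref{lem:curve}. We must show that
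\begin{equation}\label{eq:goal}
 \abs\nu\le Cp\Delta.
\end{equation}

The density of $S$ supplies the punctures. Let $a\in\F^{d-1}$ be a unit
vector and let $c\in\F$ with $\abs c\le2$. Put $\gamma=(1+\abs c^2)^{1/2}$.
Choose a unit vector $z$ that represents a point of $S$ and lies within
$p^{-1/3}$ of $(\bar c,-\bar a)/\gamma$. Set
$\ell_c(u)=\gamma\ip{(1,u)}z$. For large $p$, Lemma~\ref{lem:interpolation}
gives
\begin{equation}\label{eq:supply}
 \abs{\ell_c-(c-a\cdot u)}\le\kappa/2\ \text{ and }\
 \abs{\gamma^pg_z}\le\e^{2p}\ \text{ on }\B,\qquad
 \gamma^pg_z=\abs{\ell_c}^p\ \text{ on }Y.
\end{equation}

\subsection{The real case}

\begin{proof}[Proof of Theorem~\ref{thm:nets} for $\F=\R$]
Take $\Omega=\B$, $B=2$, and $G_c=\gamma^pg_z$. By \eqref{eq:supply},
condition (R) holds for every coordinate $\alpha=\zeta_i$ that is
nonconstant on $\Gamma$. Since $\zeta$ has a pole and $X$ is recurrent,
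$\abs{\zeta(X)}$ almost surely reaches $3R$. By that time some coordinate
has moved by more than $\eta=R/\sqrt m$. The event in
Proposition~\ref{prop:winding} thus has probability at least $1/m$ for some
coordinate. Taking $\varepsilon=1/(2m)$ proves \eqref{eq:goal}.
\end{proof}

\subsection{The complex case}

Here $\abs{\ell_c}^p$ complexifies to $\ell_c(u)^s\ell_c^*(v)^s$, where
$\ell_c^*(v)=\overline{\ell_c(\bar v)}$. The windings of the two factors
could cancel. We therefore find a region in which the second factor has no
zeros, while the path can still wind around the zeros of the first.

\begin{lemma}[Separating the factors]\label{lem:separate}
There are $\eta,\varepsilon\in(0,1)$, depending only on $d$, such that the
following holds after $u$ and $v$ are interchanged if necessary. For some
unit vector $a\in\C^{d-1}$ and some $h\ge R+\eta$, with probability at
least $2\varepsilon$ the process $\re(a\cdot u)$ reaches $h+\eta$ before
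$\zeta(X)$ leaves
\[
 \Omega=\B\cap\{\re(\bar a\cdot v)<h-\eta\}.
\]
\end{lemma}

\begin{proof}
Put $J=4096$, $\eta=R/(6J)$, and $t_j=R+6j\eta$ for $0\le j\le J$. Let
$\tau_j$ be the first time at which $\max\{\abs u,\abs v\}=t_j$. These
times are finite, and $\abs\zeta^2\le8R^2$ up to time $\tau_J$. Until then,
$\zeta$ and $u\cdot v$ are bounded martingales, being holomorphic functions
of $X$.

By orthogonality of increments, some $j<J$ satisfies
$\EE\abs{\zeta(\tau_{j+1})-\zeta(\tau_j)}^2\le8R^2/J$. By Doob's
inequality, with probability at least $7/8$,
\begin{equation}\label{eq:small-motion}
 \abs{\zeta-\zeta(\tau_j)}\le R/8\quad\text{on }[\tau_j,\tau_{j+1}].
\end{equation}
Initially $u\cdot v=\abs u^2\le t_{j+1}^2/8$, while
$\re(u\cdot v)\ge-t_{j+1}^2$ at time $\tau_{j+1}$. Optional stopping shows
that, with probability at least $1/4$,
\begin{equation}\label{eq:apart}
 \re(u\cdot v)\le t_{j+1}^2/2\quad\text{at time }\tau_{j+1}.
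\end{equation}
After a possible interchange of $u$ and $v$, there is thus an event of
probability at least $1/16$ on which \eqref{eq:small-motion} and
\eqref{eq:apart} hold and $\abs{u(\tau_{j+1})}=t_{j+1}$.

On this event put $a'=\overline{u(\tau_{j+1})}/t_{j+1}$, so that
$a'\cdot u(\tau_{j+1})=t_j+6\eta$. We have $\re(\overline{a'}\cdot v)\le t_j$
throughout $[0,\tau_{j+1}]$. Before $\tau_j$ this is clear, and afterward
\eqref{eq:small-motion} and \eqref{eq:apart} give the bound
$t_{j+1}/2+R/4\le t_j$. Replace $a'$ by the nearest point $a$ of a fixed
finite $\eta$-net of the unit sphere. This changes both linear forms by
less than $\eta$ on $\B$. Some point of the net is chosen with probability
bounded below in terms of $d$. Take that point and $h=t_j+3\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nets} for $\F=\C$]
Interchanging $u$ and $v$ amounts to conjugating $S$, which preserves the
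hypotheses. Take $a,h,\Omega$ from Lemma~\ref{lem:separate}, and let
$\alpha=a\cdot u$. Then $Y\subset\Omega$, $\re\alpha<h$ on $Y$, and
$\alpha$ is nonconstant on $\Gamma$. Suppose $\re c>h$ and $\abs c\le2$.
For large $p$, \eqref{eq:supply} gives
\[
 \re\ell_c^*\ge\re(\bar c-\bar a\cdot v)-\kappa/2\ge\eta/2
 \quad\text{on }\Omega.
\]
Hence $G_c=\gamma^pg_z/(\ell_c^*)^s$ is holomorphic on $\Omega$ and bounded
by $\e^{Bp}$, with $B=2+\log(2/\eta)$. On $Y$ we have
$\ell_c^*=\overline{\ell_c}$, so $G_c=\ell_c^{\,s}$ there. Thus (C) holds.
By Lemma~\ref{lem:separate}, the event in Proposition~\ref{prop:winding}
has probability at least $2\varepsilon$, and \eqref{eq:goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By Lemmas~\ref{lem:psd} and~\ref{lem:dense}, Theorem~\ref{thm:nets} applies
to $\supp\mu$. The lower bound is Proposition~\ref{prop:lower}, since
$\dim\Pi_l\asymp l^m$.
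\end{proof}

\section{Analytic continuation and complex discreteness}
\label{sec:continuation}

It remains to treat bounded exponents and those very near an even integer.
For this we need neither density nor estimates. The first step is a
holomorphic decomposition of the kind used by D'Angelo \cite{DAngelo}. It
extends positivity across a ball whose size does not depend on the given
set. We use standard properties of complex analytic sets \cite{Chirka}.

\begin{lemma}[Extension of positivity]\label{lem:extension}
Let $s>0$. If $(1+\ip uv)^s$ is positive semidefinite on a subset $A$ of
the open unit ball of $\C^{n-1}$, then it is positive semidefinite on a
closed analytic subset of that ball containing $A$.
\end{lemma}

\begin{proof}
Collect the tensors $\abs{\binom sj}^{1/2}u^{\otimes j}$ according to the
sign of $\binom sj$. This gives holomorphic maps $\Phi_\pm$ from the ball
to Hilbert spaces, with
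\[
 (1+\ip uv)^s=\ip{\Phi_+(u)}{\Phi_+(v)}-\ip{\Phi_-(u)}{\Phi_-(v)}.
\]
Positivity on $A$ says that $\Phi_+(u)\mapsto\Phi_-(u)$, for $u\in A$,
extends to a linear contraction $Q$. The set
$\{u:Q\Phi_+(u)=\Phi_-(u)\}$ is analytic and contains $A$. On it the kernel
equals $\ip{(1-Q^*Q)\Phi_+(u)}{\Phi_+(v)}$.
\end{proof}

\begin{proposition}\label{prop:denominator}
Let $s>0$. If $\abs{x\cdot y}^s$ is positive semidefinite on an infinite
set of unit vectors in $\R^n$, then $bs\in\Z$ for some integer $b$ with
$1\le b<n$.
\end{proposition}

For rational $s$ this is \cite[Theorem~1.1(2)]{Park}. The proof below does
not use finite rank.

\begin{proof}
Suppose there is no such $b$. Call a germ of a complex submanifold of
$\CP^{n-1}$ \emph{positive} if $\ip{\gamma(x)}{\gamma(y)}^s$ is positive
semidefinite on a small representative, where $\gamma$ is a holomorphic
lift to $\C^n\setminus\{0\}$. A change of lift locally multiplies the
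kernel by $\lambda(x)\overline{\lambda(y)}$, with $\lambda$ holomorphic and
nonvanishing, so the choice does not matter. Apply
Lemma~\ref{lem:extension} in the affine chart centered at an accumulation
point of the given set. The resulting analytic set is not discrete, so
positive germs of positive dimension exist.

Let $k\ge1$ be their largest dimension. The positive germs of dimension
$k$, at all base points, form a complex manifold whose charts are the
representatives. The base-point map $\pi$ to $\CP^{n-1}$ is an immersion.
Fix a connected component $\cL$, let $Z$ be the closure of $\pi(\cL)$, and
let $W\subseteq\C^n$ be the span of the lines in $Z$. By the identity
theorem, the image of any nonempty open subset of $\cL$ spans $W$.

\emph{Step 1: $Z$ contains analytic sets of a fixed size.}
Let $y\in\cL$. Apply Lemma~\ref{lem:extension} to a small connected
representative of $y$, in the affine chart centered at $\pi(y)$. The
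representative lies in an irreducible closed analytic subset $V_y$ of the
unit ball on which the kernel is positive semidefinite. By maximality,
$\dim V_y=k$. The regular part of $V_y$ is connected and dense, and it
shares an open set with the representative. All its germs therefore belong
to $\cL$, and $V_y\subseteq Z$.

\emph{Step 2: orders of vanishing.}
Let $w$ be a vector representing $\pi(y)$, with $y\in\cL$. We claim that on
every small connected chart of $\cL$,
\begin{equation}\label{eq:modulus}
 \abs{\ip{\gamma(\cdot)}w}^s=\abs f
\end{equation}
for some $f$ in the reproducing kernel Hilbert space of
$\ip{\gamma(\cdot)}{\gamma(\cdot)}^s$ on that chart. In particular $f$ is
holomorphic. Near $y$, a multiple of a kernel section will do.

Suppose the claim holds on one chart and a second chart overlaps it. After
a change of lift, it holds on a small open subset of the second chart.
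Every function in the Hilbert space of a restricted kernel is the
restriction of a function in the original space. Thus $f$ extends to a
member of the space of the second chart. The holomorphic function
$\ip{\gamma(\cdot)}w$ is not identically zero, since $w\in W$. Off its zero
set, which does not disconnect the chart, the squares of both sides of
\eqref{eq:modulus} are real analytic. Hence \eqref{eq:modulus} holds on the
whole chart. Connectedness of $\cL$ proves the claim.

\emph{Step 3: $Z$ misses a hyperplane.}
In a coordinate ball of $\cL$ choose points whose lifts form a basis of
$W$. A polynomial arc in the ball passing sufficiently near them
complexifies to a holomorphic curve whose lift $g$ spans $W$. Restrict $g$
to a disk $D$ on which the Wronskian of its coordinates in $W$ does not
vanish. For nonzero $w\in W$, every zero of $\ip{g(\cdot)}w$ in $D$ then
has order $b<\dim W\le n$. If $w$ represents a point of $\pi(\cL)$, such a
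zero would give $bs\in\Z$, by \eqref{eq:modulus}. So there are no zeros. By
Hurwitz's theorem, the same holds when $w$ represents a point of $Z$. Thus
$Z$ misses the hyperplane $g(t)^\perp$ for any $t\in D$.

We may now regard $Z$ as a compact subset of an affine space $\C^{n-1}$.
Let $z_*$ be a point of $Z$ of largest norm. The pluriharmonic function
$\psi=\re\ip\cdot{z_*}$ attains its maximum on $Z$ only at $z_*$. Choose
$y_i\in\cL$ with $\pi(y_i)\to z_*$. Apply the maximum principle to the part
of $V_{y_i}$ in the ball of radius $1/2$ of its chart. It gives a point of
$Z$, at a fixed positive angle from $\pi(y_i)$, where
$\psi\ge\psi(\pi(y_i))$. A limit of these points is a second maximum of
$\psi$ on $Z$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The map $x\mapsto xx^*$ embeds $\CP^{d-1}$ in the unit sphere of the
Hermitian matrices, a Euclidean space of dimension $d^2$. The inner product
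of $xx^*$ and $yy^*$ is $\abs{\ip xy}^2$. Suppose that $p\notin2\N$ and
that some minimizer has infinite support. By Lemma~\ref{lem:psd} and
Proposition~\ref{prop:denominator}, $s=p/2$ is a noninteger rational with
denominator less than $d^2$. Hence $\delta(p)\ge d^{-2}$, and
Theorem~\ref{thm:size} forces $p<\max\{p_0,2\log d\}$. Only finitely many
exponents satisfy both restrictions.
\end{proof}

Over $\R$, Proposition~\ref{prop:denominator} applies with $n=d$ and gives
finiteness when $0<\delta(p)<1/d$. This covers the short intervals omitted
from Theorem~\ref{thm:size}, apart from their centers. At a large integer
$p$, Proposition~\ref{prop:lower} and the replacement theorem
\cite[Theorem~1.1(1)]{Park} show that the smallest real minimizing support
still has order $p^{d-1}$. Whether every real minimizer at an odd integer is
finitely supported is not decided here.

\end{document}
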